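# PDEs for the spectrum of the classical random ensembles: an elementary proof by moving charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adler and van Moerbeke found nonlinear PDEs for the probability that the spectrum of a Gaussian, Laguerre or Jacobi ensemble, with $\beta=1,2,4$, lies in a union of intervals. We prove these equations from one integration by parts and one three-term identity for minors and Pfaffians. In the Jacobi case we treat the points $\pm1$ as two more particles and let them move. The problem then has one parameter and is translation invariant, so the elimination reduces to a seven-line table. No integrable hierarchy, vertex operator or Selberg integral is needed.

**Contents**

0. Introduction
1. Beta-integrals with moving charges
2. Cumulants and a three-term identity
3. From cumulants to boundary derivatives
4. Proof of the three theorems

## 0. Introduction

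Let $\rho$ be one of the following weights, with its range $J$ and its polynomial $f$:

| | $\rho(z)$ | $J$ | $f(z)$ | parameters |
|---|---|---|---|---|
| Gauss | $e^{-bz^2}$ | $\mathbb R$ | $1$ | $b>0$ |
| Laguerre | $z^ae^{-bz}$ | $(0,\infty)$ | $z$ | $a>-1,\ b>0$ |
| Jacobi | $(1-z)^a(1+z)^b$ | $(-1,1)$ | $1-z^2$ | $a,b>-1$ |

Let $E\subset J$ be a finite union of intervals with distinct endpoints $c_i$. With $\Delta_n(z)=\prod_{i<j}(z_j-z_i)$, put

$$
P_n=\frac{\int_{E^n}|\Delta_n(z)|^\beta\prod_i\rho(z_i)\,dz_i}{\int_{J^n}|\Delta_n(z)|^\beta\prod_i\rho(z_i)\,dz_i},\qquad
F=\log P_n,\qquad
\mathcal B_k=\sum_i c_i^{k+1}f(c_i)\frac{\partial}{\partial c_i}.
$$

An endpoint which is an end of $J$ is omitted from $\mathcal B_k$. We abbreviate

$$
x=\mathcal B_{-1}F,\qquad \xi=\mathcal B_{-1}^2F,\qquad y=\mathcal B_0F .
$$

Set $\delta=0$ for $\beta=2$ and $\delta=1$ for $\beta=1,4$. In the last two cases put $P_0=1$ and

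$$
\Pi=\frac{P_{n-d}P_{n+d}}{P_n^2},\qquad d=2\ \ (\beta=1),\qquad d=1\ \ (\beta=4).
$$

We assume $n\ge1$ for $\beta=2,4$ and $n\ge2$ for $\beta=1$. The following are Theorems 0.1–0.3 of Adler and van Moerbeke [2]. They take $n$ even when $\beta=1$, a restriction we shall not need.

### 0.1. Gaussian ensembles

Let

$$
Q=12b^2n\Big(n+1-\frac2\beta\Big),\quad Q_1=(2-\delta)\frac{b^2}\beta,\quad Q_2=4(1+\delta)b\Big(2n+\delta\Big(1-\frac2\beta\Big)\Big).
$$

**Theorem 0.1.** *For the Gaussian weight,*

$$
\delta Q(\Pi-1)=\Big(\mathcal B_{-1}^4+(Q_2+6\xi)\mathcal B_{-1}^2+4Q_1(3\mathcal B_0^2-4\mathcal B_{-1}\mathcal B_1+6\mathcal B_0)\Big)F. \tag{0.1.1}
$$

### 0.2. Laguerre ensembles

Let

$$
Q=\begin{cases}\frac34n(n-1)(n+2a)(n+2a+1),&\beta=1,\\[2pt] \frac32n(2n+1)(2n+a)(2n+a-1),&\beta=4,\end{cases}
$$

$$
Q_{-1}=(2-\delta)\frac{b^2}{\beta},\qquad Q_0=(2-\delta)b\Big(n+\frac a\beta\Big),\qquad Q_1=\beta n^2+2an+\Big(1-\frac2\beta\Big)a,
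$$

$$
Q_2=\delta\Big(3\beta n^2-\frac{a^2}\beta+6an+4\Big(1-\frac2\beta\Big)a+3\Big)+(1-\delta)(1-a^2).
$$

**Theorem 0.2.** *For the Laguerre weight,*

$$
\begin{aligned}
\delta Q(\Pi-1)=\Big(&\mathcal B_{-1}^4-2(1+\delta)\mathcal B_{-1}^3+\big(Q_2+6\xi-4(1+\delta)x\big)\mathcal B_{-1}^2-3\delta(Q_1-x)\mathcal B_{-1}\\
&+Q_{-1}(3\mathcal B_0^2-4\mathcal B_1\mathcal B_{-1}-2\mathcal B_1)+Q_0(2\mathcal B_0\mathcal B_{-1}-\mathcal B_0)\Big)F.
\end{aligned}\tag{0.2.1}
$$

*Remark.* In [2, §0.2] the factor $1-2/\beta$ in $Q_1$ and $Q_2$ is misprinted as $1-\beta/2$. The values above agree with the formula in [2, §4.1]. For an independent check when $\delta=1$, take $E=(0,c]$ and let $c\to0$. Then $\Pi\to0$, and $P_n$ is $c^\eta$ times a nonvanishing analytic function, where $\eta=n(a+1)+\beta n(n-1)/2$. So (0.2.1) forces $Q=3\eta(Q_1-\eta)$, which gives our $Q_1$.

### 0.3. Jacobi ensembles

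With $b_0=a-b$ and $b_1=a+b$, let

$$
q=\tfrac4\beta(\beta n+b_1+2-\beta)(\beta n+b_1),\quad r=\tfrac4\beta\big(b_0^2+(b_1+2-\beta)^2\big),\quad s=\tfrac4\beta b_0(b_1+2-\beta),
$$

$$
\begin{aligned}
Q&=\tfrac3{16}\big((s^2-qr+q^2)^2-4(rs^2-4qs^2-4s^2+q^2r)\big),\\
Q_1&=3s^2-3qr-6r+2q^2+23q+24,\\
Q_2&=3qs^2+9s^2-4q^2r+2qr+4q^3+10q^2,\\
Q_3&=3qs^2+6s^2-3q^2r+q^3+4q^2,\\
Q_4&=Q_1+6s^2-q^2-q.
\end{aligned}
$$

**Theorem 0.3.** *For the Jacobi weight, put $\omega=4x-s$. If $\beta=2$, then*

$$
\begin{aligned}
0={}&\Big(2\mathcal B_{-1}^4+8\mathcal B_0\mathcal B_{-1}^2+3q\mathcal B_0^2-4(q-1)\mathcal B_1\mathcal B_{-1}+2q\mathcal B_2+\omega(\mathcal B_1+2\mathcal B_0\mathcal B_{-1}-\mathcal B_{-1})\Big)F\\
&+(q-r+4)\xi-2qy+4\xi(2y+3\xi).
\end{aligned}\tag{0.3.1}
$$

*If $\beta=1,4$, then*

$$
\begin{aligned}
Q(\Pi-1)={}&(q+1)\Big(4q\mathcal B_{-1}^4+20q\mathcal B_0\mathcal B_{-1}^2+3q^2\mathcal B_0^2-4q(q-4)\mathcal B_1\mathcal B_{-1}+2q^2\mathcal B_2\\
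&\qquad\qquad+\omega\big(12\mathcal B_{-1}^3+2(q+12)\mathcal B_0\mathcal B_{-1}+q\mathcal B_1\big)\Big)F\\
&+Q_2\xi+Q_3y+48x^4-48sx^3+2Q_4x^2-sQ_1x\\
&+12q^2y^2+16q(2q-1)\xi y+24q(q-1)\xi^2+24x(2x-s)\big((q+2)y+(q+3)\xi\big).
\end{aligned}\tag{0.3.2}
$$

### 0.4. Earlier work and method

For $\beta=2$, equations of this kind go back to Tracy and Widom [15] and to Adler, Shiota and van Moerbeke [1]; see also Haine and Semengue [6] and Rumanov [13]. The proof in [2] combines Virasoro constraints with the first KP or Pfaff-KP equation, which it imports from the theory of the Toda and Pfaff lattices. In the Jacobi case it solves three successive systems, for eleven unknown derivatives in all, and reports the result of substituting them. Selberg's integral then gives $Q$, and a duality gives $\beta=4$. The same elimination appears in [16, §4.3], and Mezzadri and Simm [11] apply the method to quantum transport.

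We keep the idea of combining these two relations, and prove each directly. Neither relation is new.

- Lemma 1.1 is the usual change-of-variables identity ([12], [2, §5]), in the Coulomb gas form of Dotsenko and Fateev [5]. Their two screening charges make $\beta=1$ and $\beta=4$ a single computation.
- Lemma 2.1 follows Sato's reading of KP as a Plücker relation [14]. The Pfaffian version is due to Hirota and Ohta [7], and Kakei [8] applied it to these integrals. See [9] for the history of the Pfaffian identity.

The main simplification is in the elimination. Once $\pm1$ are allowed to move, the Jacobi relations are homogeneous and contain $n,a,b$ only through the total charge. Translation invariance then lets us assume that the first cumulant vanishes. What remains is one identity, checked in full in §3.2. The constant $Q$ is identified by letting $E$ fill $J$.

The only results quoted are the integration formulas of Andréief and de Bruijn and the expressions of five Schur functions in power sums. All are stated in §2.

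## 1. Beta-integrals with moving charges

In §§1–3 the set $E$ is compact.

### 1.1. Notation

Let $\varepsilon=1$ for $\beta=1,2$ and $\varepsilon=-2$ for $\beta=4$. Put

$$
\gamma=2-\delta,\qquad h(w)=\tfrac12w(\gamma w+\delta),\qquad N=\varepsilon n,\qquad \hat a=a/\varepsilon,\qquad \hat b=b/\varepsilon .
$$

In all three cases $\gamma\varepsilon^2=\beta$ and $h(\varepsilon)=1$.

Give each $z_i$ the charge $\varepsilon$, and add distinct points $u_1,\dots,u_m\notin E$ with real charges $\varepsilon_1,\dots,\varepsilon_m$. Write $w_\alpha$ for all $n+m$ points and $e_\alpha$ for their charges. With finitely many real variables $t_j$, $j\ge1$, define

$$
p_k=\sum_\alpha e_\alpha w_\alpha^k,\qquad
Z=\int_{E^n}\Phi\,dz,\qquad
\Phi=\exp\Big(\sum_jt_jp_j\Big)\prod_{\alpha<\alpha'}|w_\alpha-w_{\alpha'}|^{\gamma e_\alpha e_{\alpha'}} .
$$

The function $Z$ is smooth in $(c,u,t)$, as one sees by ordering the $z_i$ and rescaling each interval to $[0,1]$.

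Let $\langle\cdot\rangle$ denote expectation under $\Phi\,dz/Z$. For $\lambda=(\lambda_1,\dots,\lambda_l)$, put $\partial_\lambda=\partial_{t_{\lambda_1}}\cdots\partial_{t_{\lambda_l}}$. Then $\kappa_\lambda=\partial_\lambda\log Z$ is the joint cumulant of $p_{\lambda_1},\dots,p_{\lambda_l}$. The total charge $p_0$ is constant, so we set $\kappa_0=p_0$, and all other cumulants with an index $0$ vanish. Finally, for $k\ge-1$ let

$$
L_k=\sum_ic_i^{k+1}\partial_{c_i}+\sum_ju_j^{k+1}\partial_{u_j},\qquad\text{so that}\quad [L_i,L_j]=(j-i)L_{i+j}.
$$

### 1.2. Integration by parts

Put $\sigma=\gamma p_0+\delta$ and $\sigma_k=\sigma+\delta(k-1)/2$. Define $Y_{-1}=0$, $Y_0=h(p_0)=\sigma p_0/2$, and

$$
Y_k=\sigma_k\kappa_k+\frac\gamma2\sum_{i=1}^{k-1}(\kappa_{i,k-i}+\kappa_i\kappa_{k-i})\qquad(k\ge1).
$$

**Lemma 1.1.** *For $k\ge-1$ and nonempty $\lambda$,*

$$
L_k\log Z+(k+1)\sum_jh(\varepsilon_j)u_j^k=Y_k+\sum_jjt_j\kappa_{j+k},\tag{1.2.1}
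$$

$$
L_k\kappa_\lambda=\partial_\lambda Y_k+\sum_{i}\lambda_i\,\kappa_{\lambda_1,\dots,\lambda_i+k,\dots,\lambda_l}+\sum_jjt_j\kappa_{\lambda,j+k}.\tag{1.2.2}
$$

*Proof.* The integrand is Lipschitz in each $z_i$, so the fundamental theorem of calculus gives

$$
\sum_ic_i^{k+1}\partial_{c_i}Z=\int_{E^n}\sum_i\partial_{z_i}(z_i^{k+1}\Phi)\,dz.
$$

Since $h(\varepsilon)=1$, the left side of (1.2.1) is therefore the expectation of

$$
\sum_\alpha w_\alpha^{k+1}\partial_{w_\alpha}\log\Phi+(k+1)\sum_\alpha h(e_\alpha)w_\alpha^k .
$$

The exponential in $\Phi$ contributes $\sum_j jt_jp_{j+k}$ to the first sum. The product contributes

$$
\gamma\sum_{\alpha<\alpha'}e_\alpha e_{\alpha'}\frac{w_\alpha^{k+1}-w_{\alpha'}^{k+1}}{w_\alpha-w_{\alpha'}}
=\frac\gamma2\sum_{i=0}^kp_ip_{k-i}-\frac\gamma2(k+1)\sum_\alpha e_\alpha^2w_\alpha^k .
$$

Adding the $h$-terms to this leaves $\frac\gamma2\sum_{i=0}^kp_ip_{k-i}+\frac\delta2(k+1)p_k$, whose expectation is $Y_k$. This proves (1.2.1), and applying $\partial_\lambda$ gives (1.2.2). ∎

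## 2. Cumulants and a three-term identity

For fixed $u$ and $t$, the function $\Phi$ is a constant times $|\Delta_n(z)|^\beta\prod_i\varrho(z_i)$, for a positive weight $\varrho$ on $E$. Put $\tau_0=1$ and

$$
\tau_l=\frac1{l!}\int_{E^l}|\Delta_l(z)|^\beta\prod_i\varrho(z_i)\,dz_i>0,\qquad
K=\kappa_{1111}+6\kappa_{11}^2+3\kappa_{22}-4\kappa_{13}.
$$

**Lemma 2.1.** *We have $K=0$ for $\beta=2$, and $K=12\,\tau_{n-d}\tau_{n+d}/\tau_n^2$ for $\beta=1,4$.*

*Proof.* Let $\zeta_1,\dots,\zeta_M$ be the list $z_1,\dots,z_n$, with each entry written twice if $\beta=4$. For polynomials $\phi_1,\dots,\phi_M$, the quotient $\det(\phi_i(\zeta_j))/\Delta_M(\zeta)$ is a polynomial in $\zeta$. On the doubled list it equals $\det(\phi_i(z_j),\phi_i'(z_j))/\Delta_n(z)^4$. The formulas of Andréief [3] and de Bruijn [4] thus read

$$
\tau_n\Big\langle\frac{\det(\phi_i(\zeta_j))}{\Delta_M(\zeta)}\Big\rangle=
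\begin{cases}
\det\big(\int_E\phi_i(z)z^{j-1}\varrho(z)\,dz\big),&\beta=2,\\[3pt]
\operatorname{pf}\big(\iint_{E^2}\operatorname{sgn}(w-z)\phi_i(z)\phi_j(w)\varrho(z)\varrho(w)\,dz\,dw\big),&\beta=1,\\[3pt]
\operatorname{pf}\big(\int_E(\phi_i\phi_j'-\phi_i'\phi_j)\varrho\,dz\big),&\beta=4.
\end{cases}
$$

For $\beta=1$ and odd $n$, the skew matrix is bordered by an initial row $(0,\int_E\phi_j\varrho)$ and the matching column.

For $0\le i<j\le3$, let $[ij]$ be this quantity for the polynomials $1,z,\dots,z^{M-3},z^{M-2+i},z^{M-2+j}$. We claim that

$$
[01][23]-[02][13]+[03][12]=\delta\,\tau_{n-d}\tau_{n+d}.\tag{2.0.1}
$$

Form the matrix above with $\phi_i$ running over all of $1,\dots,z^{M+1}$. Let $\Sigma$ be the Schur complement of the leading square block belonging to $1,\dots,z^{M-3}$, including the border if there is one.

- For $\beta=2$, this block has determinant $\tau_{n-2}>0$, and $[ij]$ is $\tau_{n-2}$ times a maximal minor of the $4\times2$ matrix $\Sigma$. So (2.0.1) is the Plücker relation.
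- For $\beta=1,4$, the block has Pfaffian $\tau_{n-d}>0$, and $\Sigma$ is a skew $4\times4$ matrix. We have $[ij]=\tau_{n-d}\Sigma_{ij}$ and $\tau_{n+d}=\tau_{n-d}\operatorname{pf}\Sigma$. So (2.0.1) is the definition of $\operatorname{pf}\Sigma$.

The quotients in the six brackets are Schur functions [10, Ch. I]. With $\pi_k=\sum_j\zeta_j^k$, those for $01,02,03,12,13,23$ are

$$
1,\quad\pi_1,\quad\frac{\pi_1^2+\pi_2}2,\quad\frac{\pi_1^2-\pi_2}2,\quad\frac{\pi_1^3-\pi_3}3,\quad\frac{\pi_1^4+3\pi_2^2-4\pi_1\pi_3}{12}.
$$

(If $M=1$, then $\beta=2$ and we define the brackets by this list. Its last three entries vanish, so (2.0.1) still holds.) Hence $12/\tau_n^2$ times the left side of (2.0.1) is

$$
\langle\pi_1^4\rangle-4\langle\pi_1\rangle\langle\pi_1^3\rangle+3\langle\pi_1^2\rangle^2+3\operatorname{Var}\pi_2-4\operatorname{Cov}(\pi_1,\pi_3).
$$

The $\pi_k$ differ from the $p_k$ only by a common sign and additive constants. The first three terms are half the fourth moment of the difference of two independent copies of $\pi_1$, which is $\kappa_{1111}+6\kappa_{11}^2$. The whole expression is therefore $K$. ∎

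## 3. From cumulants to boundary derivatives

Let $\mathcal R$ denote the right side of the relevant equation among (0.1.1), (0.2.1), (0.3.1) and (0.3.2).

**Proposition 3.1.** *For each weight, with $u$ and $t$ chosen as below, there is a constant $C$ such that*

$$
\mathcal R+\delta Q=CK\qquad\text{for all compact }E\subset J.
$$

The proof occupies this section. In each case $\log Z-F$ will be independent of $E$.

### 3.1. Gaussian and Laguerre weights

*Gauss.* Take $m=0$, $t_2=-\hat b$ and all other $t_j=0$. Then $L_k=\mathcal B_k$ and $\sigma=\gamma N+\delta$. With $\theta=2\hat b$, Lemma 1.1 gives

$$
\begin{aligned}
\theta\kappa_1&=-x,&\theta\kappa_{11}&=N-\mathcal B_{-1}\kappa_1,&\theta^2\kappa_{1111}&=\mathcal B_{-1}^2\kappa_{11},\\
\theta\kappa_2&=\tfrac12N\sigma-y,&\theta\kappa_{22}&=(2-\mathcal B_0)\kappa_2,&\theta\kappa_{13}&=\kappa_2+\sigma\kappa_{11}-\mathcal B_1\kappa_1 .
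\end{aligned}
$$

Therefore

$$
\theta^4K=\mathcal B_{-1}^4F+6\xi^2+4\theta(3N-\sigma)\xi+\theta^2(3\mathcal B_0^2-4\mathcal B_1\mathcal B_{-1}-2\mathcal B_0)F+3\theta^2N(2N-\sigma).
$$

Here $\theta^2=4Q_1$, $4\theta(3N-\sigma)=Q_2$, and the last term is $12\delta\hat b^2N(N-1)=\delta Q$. Since $\mathcal B_1\mathcal B_{-1}=\mathcal B_{-1}\mathcal B_1-2\mathcal B_0$, the right side is $\mathcal R+\delta Q$.

*Laguerre.* Use $-\hat bz$ as the variable. Take one charge $\hat a/\gamma$ at $u_1=0$, with $t_1=1$ and all other $t_j=0$. Then $L_k=(-\hat b)^k\mathcal B_{k-1}$ for $k\ge0$, and $\sigma=\gamma N+\hat a+\delta$. Put

$$
\eta=h(p_0)-h(\hat a/\gamma)=\tfrac12N(\gamma N+2\hat a+\delta).
$$

Lemma 1.1 gives

$$
\kappa_1=x-\eta,\qquad\kappa_2=L_1F-\sigma\kappa_1,\qquad\kappa_3=L_2F-Y_2,
$$

$$
\kappa_{\lambda,1}=\Big(L_0-\sum_i\lambda_i\Big)\kappa_\lambda,\qquad \kappa_{22}=L_1\kappa_2-\sigma\kappa_{12}-2\kappa_3 .
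$$

Thus $\kappa_{11}=(L_0-1)\kappa_1$, $\kappa_{1111}=(L_0-3)(L_0-2)\kappa_{11}$, and

$$
3\kappa_{22}-4\kappa_{13}=\big(3L_1+(\sigma+2\delta)L_0-3\delta\big)\kappa_2-(4L_0-6)L_2F+\gamma(2L_0-3)(\kappa_{11}+\kappa_1^2).
$$

Write $v=\kappa_1$ and denote $L_0$ by a dot. Using $L_0L_k=L_k(L_0+k)$, we get

$$
\begin{aligned}
K={}&\big(3L_1^2-4L_2L_0-2L_2+(\sigma-\delta)(L_1-2L_1L_0)\big)F+\dddot v-2(1+\delta)\ddot v\\
&+\big(1+5\delta-\sigma^2-2\delta\sigma+6\dot v-4(1+\delta)v\big)\dot v+3\delta(v+\sigma-1)v .
\end{aligned}
$$

On setting $v=x-\eta$ this becomes $\mathcal R+\delta Q$, because

$$
Q_{-1}=\hat b^2,\qquad Q_0=\hat b(\sigma-\delta),\qquad Q_2=1+5\delta-\sigma^2-2\delta\sigma+4(1+\delta)\eta,
$$

and, when $\delta=1$,

$$
Q_1=N^2+2\hat aN-\hat a=2\eta-\sigma+1,\qquad Q=\tfrac34N(N-1)(N+2\hat a)(N+2\hat a+1)=3\eta(\eta-\sigma+1).
$$

### 3.2. Jacobi weight: moving the charges

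Set $t=0$, and allow any points $u_j$ and any charges with $p_0\neq0$. Put

$$
q=8Y_0=4\sigma(\sigma-\delta)/\gamma.
$$

In §3.3 this will be the $q$ of Theorem 0.3. Write $Y_{ij}=L_iY_j$, $Y_{ijk}=L_iL_jY_k$, and so on. Define

$$
\begin{aligned}
G&=Y_{1111}-(4+\delta)Y_{211}+2(1+\delta)Y_{31},&T&=3Y_{22}-4Y_{31}-2Y_4,\\
U&=Y_{111}-2Y_{21},&V&=Y_3-2Y_{21},\\
W&=3Y_{11}-2Y_2,&S&=4Y_1^2-4qY_{11}+2qY_2,
\end{aligned}
$$

$$
\Omega=\begin{cases}
2G+qT+4Y_1V+4Y_{11}W,&\delta=0,\\[3pt]
(q+1)\big[4qG+q^2T+4Y_1(12U+qV)+8(6Y_1^2-qY_{11})W\big]+3S^2,&\delta=1.
\end{cases}
$$

The combinations $G$ and $T$ are chosen to cancel $\kappa_4$. The terms containing $Y_1$ are there to make $\Omega$ translation invariant.

**Lemma 3.2.** *We have $\Omega=CK$, where $C$ depends only on $\sigma$ and $\delta$.*

*Proof. Step 1: reduction to $\kappa_1=0$.* Denote by a prime the operator $L_{-1}$, which translates all the $c_i$ and $u_j$ together. Equation (1.2.1) gives $L_iY_j-L_jY_i=(j-i)Y_{i+j}$. Since $Y_{-1}$ and $Y_0$ are constant,

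$$
L_0Y_k=kY_k,\qquad Y_k'=(k+1)Y_{k-1},\qquad Y_{12}=Y_{21}+Y_3.
$$

Commuting $L_{-1}$ to the right, we obtain

$$
\begin{gathered}
Y_1'=q/4,\qquad Y_{11}'=2Y_1,\qquad Y_{111}'=6Y_{11},\qquad Y_{1111}'=12Y_{111},\\
Y_{21}'=3Y_{11},\qquad Y_{31}'=4Y_{21},\qquad Y_{211}'=3Y_{111}+2Y_{21},\qquad Y_{22}'=6Y_{21}+3Y_3.
\end{gathered}\tag{3.2.1}
$$

Hence

$$
G'=-3\delta U,\qquad T'=-V,\qquad V'=-2W,\qquad U'=W'=S'=0,
$$

and so $\Omega'=0$ in both cases. By Lemma 2.1, $K$ is also translation invariant. Since $\kappa_1'=p_0\ne0$, some translate of any configuration has $\kappa_1=0$. It suffices to prove the identity there.

*Step 2: evaluation.* We have $Y_1=\sigma\kappa_1$ and $Y_2=\sigma_2\kappa_2+\frac\gamma2(\kappa_{11}+\kappa_1^2)$. Repeated use of (1.2.2) gives

$$
\begin{aligned}
Y_{11}&=\sigma(\kappa_2+\sigma\kappa_{11}),\\
Y_{111}&=\sigma(2\kappa_3+3\sigma\kappa_{12}+\sigma^2\kappa_{111}),\\
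Y_{1111}&=\sigma(6\kappa_4+8\sigma\kappa_{13}+3\sigma\kappa_{22}+6\sigma^2\kappa_{112}+\sigma^3\kappa_{1111}).
\end{aligned}
$$

Setting $\kappa_1=0$ after differentiating, we also have

$$
\begin{aligned}
L_2\kappa_2&=2\kappa_4+\sigma_2\kappa_{22}+\tfrac\gamma2\kappa_{112},&
L_2\kappa_{11}&=2\kappa_{13}+\sigma_2\kappa_{112}+\tfrac\gamma2\kappa_{1111}+\gamma\kappa_{11}^2,\\
Y_{211}&=\sigma(L_2\kappa_2+\sigma L_2\kappa_{11}),&
Y_{22}&=\sigma_2L_2\kappa_2+\tfrac\gamma2L_2\kappa_{11},\\
Y_{31}&=\sigma(\kappa_4+\sigma_3\kappa_{13}+\gamma\kappa_{112}+\gamma\kappa_2\kappa_{11}),&
Y_4&=\sigma_4\kappa_4+\gamma\kappa_{13}+\tfrac\gamma2(\kappa_{22}+\kappa_2^2),
\end{aligned}
$$

and $W=(\sigma-\delta)\kappa_2+(3\sigma^2-\gamma)\kappa_{11}$. For $\delta=1$, moreover,

$$
q+1=(2\sigma-1)^2,\qquad S=-q(2\sigma-1)\big(\kappa_2+(2\sigma+1)\kappa_{11}\big).
$$

Each term of $G$ has a factor $\sigma$, so write $G=\sigma\tilde G$. Then $\Omega=\mu\big(\tilde G+(\sigma-\delta)T+H\big)$, where

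$$
\begin{aligned}
\delta=0:&\quad\mu=2\sigma,&H&=2(\kappa_2+\sigma\kappa_{11})W,\\
\delta=1:&\quad\mu=4\sigma q(q+1),&H&=3(\sigma-1)\big(\kappa_2+(2\sigma+1)\kappa_{11}\big)^2-2(\kappa_2+\sigma\kappa_{11})W.
\end{aligned}
$$

The cumulant $\kappa_4$ cancels in both $\tilde G$ and $T$. All the other coefficients are listed below, with $\delta=0$ on the left and $\delta=1$ on the right.

$$
\begin{array}{c|ccc|ccc}
&\tilde G&T&H&\tilde G&T&H\\ \hline
\kappa_{1111}&\sigma^3-4\sigma&3&0&\sigma^3-\frac52\sigma&\frac34&0\\
\kappa_{11}^2&-8\sigma&6&6\sigma^3-4\sigma&-5\sigma&\frac32&6\sigma^3-7\sigma-3\\
\kappa_{22}&-\sigma&3\sigma^2-2&0&-2\sigma-\frac52&3\sigma^2+3\sigma-\frac14&0\\
\kappa_{13}&2\sigma&2-4\sigma^2&0&2\sigma+4&1-4\sigma-4\sigma^2&0\\
\kappa_{112}&2\sigma^2&-2\sigma&0&(\sigma-1)(\sigma-\frac32)&\frac32-\sigma&0\\
\kappa_2\kappa_{11}&4&-8\sigma&8\sigma^2-4&4&-4\sigma&4\sigma^2-4\sigma-4\\
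\kappa_2^2&0&-2&2\sigma&0&-1&\sigma-1
\end{array}
$$

In $\tilde G+(\sigma-\delta)T+H$ the seven rows give $\nu,\,6\nu,\,3\nu,\,-4\nu,\,0,\,0,\,0$. Here $\nu=\sigma^3-\sigma$ for $\delta=0$, and $\nu=\sigma^3-\frac74\sigma-\frac34$ for $\delta=1$. Hence $\Omega=\mu\nu K$. ∎

### 3.3. Jacobi weight: returning the charges to $\pm1$

Place the charges $\varepsilon_1=\hat a/\gamma$ and $\varepsilon_2=\hat b/\gamma$ at $u_1=1$ and $u_2=-1$. The total charge $p_0=\varepsilon(\beta n+a+b)/\beta$ is nonzero, because $\beta n\ge2$ and $a+b>-2$. So Lemma 3.2 applies, and it remains to show that $\Omega=\mathcal R+\delta Q$.

The parameters of §0.3 are

$$
q=8h(p_0),\qquad s=8\big(h(\varepsilon_1)-h(\varepsilon_2)\big),\qquad r=16\big(h(\varepsilon_1)+h(\varepsilon_2)\big)+4\delta .
$$

At $u=(1,-1)$ the vector field $L_k-L_{k+2}$ has no $u$-component and equals $\mathcal B_k$. Thus (1.2.1) gives

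$$
Y_{k+2}=Y_k-\mathcal B_kF+\begin{cases}s/4,&k\text{ odd},\\(r-4\delta)/8,&k\text{ even}.\end{cases}
$$

In particular $Y_1=-\omega/4$ and $Y_2=(q+r-4\delta)/8-y$. Applying $L_{k+2}=L_k-\mathcal B_k$ and using (3.2.1),

$$
\begin{gathered}
Y_{11}=q/4+\xi,\qquad Y_{111}=2Y_1-\mathcal B_{-1}^3F,\qquad Y_{1111}=6Y_{11}+2\xi+\mathcal B_{-1}^4F,\\
Y_{21}=Y_1+\mathcal B_0x,\quad Y_{31}=Y_{11}+\mathcal B_1x,\quad Y_{211}=2Y_{11}-\mathcal B_0\xi,\quad Y_{22}=2Y_2+\mathcal B_0y.
\end{gathered}
$$

Put $W_0=(2q-r+4\delta)/4$. Then

$$
\begin{aligned}
G&=\big(\mathcal B_{-1}^4+(4+\delta)\mathcal B_0\mathcal B_{-1}^2+2(1+\delta)\mathcal B_1\mathcal B_{-1}\big)F+2\xi,\\
T&=(3\mathcal B_0^2-4\mathcal B_1\mathcal B_{-1}+2\mathcal B_2)F-\xi-2y-W,\\
U&=-(\mathcal B_{-1}^3+2\mathcal B_0\mathcal B_{-1})F,\\
V&=x-(\mathcal B_1+2\mathcal B_0\mathcal B_{-1})F,\\
W&=W_0+3\xi+2y.
\end{aligned}
$$

*The case $\delta=0$.* Here $\Omega$ is the first line of (0.3.1) plus $4\xi-q(\xi+2y)+4\xi W$, which is its second line.

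*The case $\delta=1$.* Put $X=x(2x-s)$ and $S_0=(s^2+qr-3q^2-4q)/4$. Then $\omega^2=8X+s^2$ and $S=S_0+2X-4q\xi-2qy$. So $\Omega$ is the first two lines of the right side of (0.3.2), plus $-q(q+1)\omega x$, plus

$$
(q+1)\Big[(8q-q^2)\xi-2q^2y+(24X+3s^2-3q^2-8q\xi)(W_0+3\xi+2y)\Big]+3(S_0+2X-4q\xi-2qy)^2 .
$$

This last expression has degree two in $X,\xi,y$. Its quadratic part is $12X^2$ plus the last line of (0.3.2). Its other coefficients are

$$
\begin{aligned}
\xi:&\quad(q+1)(9s^2-14q^2+2qr)-24qS_0=Q_2,\\
y:&\quad(q+1)(6s^2-8q^2)-12qS_0=Q_3,\\
X:&\quad24(q+1)W_0+12S_0=Q_1+q(q+1),\\
1:&\quad3(q+1)(s^2-q^2)W_0+3S_0^2=Q.
\end{aligned}
$$

Finally,

$$
12X^2+\big(Q_1+q(q+1)\big)X-q(q+1)\omega x=48x^4-48sx^3+2Q_4x^2-sQ_1x.
$$

Hence $\Omega=\mathcal R+Q$. This completes the proof of Proposition 3.1. ∎

## 4. Proof of the three theorems

Each $\tau_l$ is $P_l$ times a constant independent of $E$. Lemma 2.1 and Proposition 3.1 therefore give a constant $C_1$ with

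$$
\mathcal R+\delta Q=\delta C_1\Pi\tag{4.0.1}
$$

for all compact $E\subset J$. We must allow $E$ to reach the ends of $J$, and show that $C_1=Q$ when $\delta=1$.

For a polynomial $\phi(z_1,\dots,z_n)$, put $I(\phi)=\int_{E^n}\phi\,|\Delta_n|^\beta\prod_i\rho(z_i)\,dz_i$. With $g(z)=z^{k+1}f(z)$, the fundamental theorem of calculus gives $\mathcal B_kI(\phi)=I(\phi^*)$, where

$$
\phi^*=\sum_i\Big(\partial_{z_i}\big(g(z_i)\phi\big)+\frac{g\rho'}{\rho}(z_i)\,\phi\Big)+\beta\phi\sum_{i<j}\frac{g(z_i)-g(z_j)}{z_i-z_j}.
$$

Since $f\rho'/\rho$ is a polynomial, $\phi^*$ is a polynomial independent of $E$.

The term of $\mathcal B_kI(\phi)$ coming from $c_i$ is $O\big(|f(c_i)|\rho(c_i)(1+|c_i|)^l\big)$ for some $l$, uniformly in $E$. It tends to $0$ when $c_i$ tends to an end of $J$. So $\mathcal B_kI(\phi)=I(\phi^*)$ holds for every $E$, with such endpoints omitted from $\mathcal B_k$.

By induction, each $\mathcal B_{k_1}\cdots\mathcal B_{k_j}P_n$ equals $I(\phi)$ for a fixed polynomial $\phi$. By dominated convergence, it is continuous as endpoints tend to the ends of $J$. Since $\mathcal R$ is a polynomial in these quantities and $1/P_n$, equation (4.0.1) holds for every $E$.

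For $\beta=2$ this is the assertion $\mathcal R=0$. For $\beta=1,4$, take $E=J$. Then all the $\mathcal B_k$ vanish, so $\mathcal R=0$, while $\Pi=1$. Thus $C_1=Q$, and (4.0.1) becomes $\mathcal R=Q(\Pi-1)$. This proves Theorems 0.1, 0.2 and 0.3. ∎
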